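\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bv}{\mathbf v}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mp}{\mathrm{Mp}}

\begin{document}

\title[Reduction to rank one]{Reduction to rank one for representations of Saito--Kurokawa type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anandavardhanan recently proved two rank reduction theorems for theta lifts from $\SL(2)$ or $\Mp(2)$ to the split group $SO(2n+1)$. Over a finite field, the dimension times the correlation coefficient of the two even orthogonal subgroups does not depend on $n$. Over a $p$-adic field, the same holds for the normalized value of the nonsplit period on the paramodular newform. We give short proofs of both theorems. The first comes from inverting a square matrix in which $n$ does not appear. For the second, we show that integration along an isotropic line matches the Schwartz functions fixed by the discriminant kernels of the paramodular lattices in consecutive ranks. This replaces the study of composition series and the representation theory of $\mathrm{GSp}(4)$. It also gives the dimension of the paramodular fixed space at every level.
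\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an irreducible representation of a group $G$. Let $H$ and $K$ be subgroups such that $\pi$ has a single $H$-fixed line and, up to scalars, a single $K$-invariant linear form. One would like to know the value of the form on the line. For finite $G$ this is measured by Gross's correlation coefficient \cite{Gr}
\[
c(\pi;H,K)=\frac{|\langle v_H,v_K\rangle|^2}{\|v_H\|^2\|v_K\|^2},
\]
where $v_H$ and $v_K$ span the two fixed lines. Here $G$ will be the split group $G_n=SO(2n+1,F)$, with $F$ a finite field of odd order $q$ or a $p$-adic field with such a residue field. The subgroup $K$ will be an unramified nonsplit $SO(2n)$, written $K_{n,\alpha}$, or its conjugate $K_{n,\alpha,u}$ by a unipotent element $g_u$. The subgroup $H$ will be the split group $H_n=SO(2n)$ in the finite case, and a paramodular group $\cP_{n,m}$ in the $p$-adic case. Definitions are in \S\ref{s:prelim}.

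For $n=1$ the question concerns $\PGL_2$, and it comes up in the search for test vectors for toric periods; see the introduction of \cite{An} and the references there. Anandavardhanan \cite{An} showed that the answer in rank $n$ is determined by the answer in rank one. The three theorems below are due to him and carry the same numbers as in \cite{An}. We state the second in a stronger form. Our purpose is to give simpler proofs.

Write $\Theta_n$ and $\theta_n$ for the big and small theta lifts to $G_n$, and $\Theta_n^\leftarrow$, $\theta_n^\leftarrow$ for the lifts from $G_n$. Let $\cR$ be the set of the $q-1$ nontrivial irreducible representations of $\SL_2(\mathbb F_q)$ that extend to $\GL_2(\mathbb F_q)$.

\begin{theorem}\label{thm1}
Let $F=\mathbb F_q$. The trivial representation and the lifts $\Theta_n(\sigma)$, $\sigma\in\cR$, are irreducible and pairwise distinct. They are exactly the irreducible representations of $G_n$ with nonzero fixed vectors for both $H_n$ and $K_{n,\alpha}$, and both fixed spaces are lines. If $\pi_j=\Theta_j(\sigma)$ for all $j$, or $\pi_j=1$ for all $j$, then for every $u\in F$,
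\[
(\dim\pi_n)\,c(\pi_n;H_n,K_{n,\alpha,u})=(\dim\pi_1)\,c(\pi_1;H_1,K_{1,\alpha,u}).
\]
\end{theorem}

Now let $F$ be $p$-adic, with integers $\oo$ and maximal ideal $\pp=\varpi\oo$. For an irreducible representation $\tau$ of $G_1\simeq\PGL_2(F)$, put $\pi_j=\theta_j(\theta_1^\leftarrow(\tau))$, so that $\pi_1=\tau$.

\begin{theorem}\label{thm2}
Let $\tau$ be tempered of conductor exponent $c$. Then $\pi_n^{\cP_{n,m}}$ is zero for $m<c$ and is a line for $m=c$. For $n\geq2$ and $m\geq c$ its dimension is $\lfloor (m-c)/2\rfloor+1$.
\end{theorem}

In \cite{An} this is proved for $c$ even and $m\le c$. For $n=2$, formulas of this kind are due to Roberts and Schmidt \cite[\S5.5]{RS}.

The $p$-adic counterpart of Theorem \ref{thm1} needs the normalizations of \cite{An}. Suppose that $\tau$ is tempered and $K_{1,\alpha}$-distinguished, with conductor exponent $2r>0$. For $j\ge2$ fix a surjection
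\[
p_j:I_j=|\cdot|^{j-\frac32}\rtimes\pi_{j-1}\longrightarrow\pi_j,
\]
the induction being normalized and from the stabilizer $\Omega_j$ of an isotropic line. Start with a nonzero $\bv_1\in\tau^{\cP_{1,2r}}$. Let $\Phi_j\in I_j$ be the $\cP_{j,2r}$-fixed section supported on $\Omega_j\cP_{j,2r}$ with $\Phi_j(1)=\bv_{j-1}$, and put $\bv_j=p_j(\Phi_j)$. Similarly, start with a nonzero $K_{1,\alpha}$-invariant form $\Lambda_{1,\alpha}$ on $\tau$, and define forms $\Lambda_{j,\alpha}$ on $\pi_j$ by
\begin{equation}\label{eq:rec}
\Lambda_{j,\alpha}(p_j\Phi)=\int_{K_{j,\alpha}\cap G_j(\oo)}\Lambda_{j-1,\alpha}(\Phi(k))\,dk\qquad(\Phi\in I_j),
\end{equation}
with Haar measure of volume one. We check in \S\ref{s:further} that these definitions make sense. Put $\Lambda_{j,\alpha,u}=\Lambda_{j,\alpha}\circ\pi_j(g_u)^{-1}$ and
\[
D_j(r)=q^{j(r-1)}(q^j+1).
\]

\begin{theorem}\label{thm3}
Let $\pi$ be an irreducible $K_{n,\alpha}$-distinguished representation of $G_n$ with $\pi^{\cP_{n,m}}\neq0$ for some $m\geq 0$.
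\begin{enumerate}
\item There is a unique irreducible representation $\tau$ of $G_1$ with $\pi\simeq\theta_n(\theta_1^\leftarrow(\tau))$, and $\tau$ is $K_{1,\alpha}$-distinguished. Conversely, if $\tau$ is tempered and $K_{1,\alpha}$-distinguished, then $\theta_n(\theta_1^\leftarrow(\tau))$ is nontrivial and satisfies the hypotheses on $\pi$.
\item Suppose that $\tau$ is tempered of conductor exponent $2r>0$. Then the minimal paramodular level of $\pi$ is $2r$, the fixed space at this level is the line spanned by $\bv_n$, and for every $u\in\oo$,
\[
D_n(r)\,\Lambda_{n,\alpha,u}(\bv_n)=D_1(r)\,\Lambda_{1,\alpha,u}(\bv_1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The depth zero formula \cite[Theorem 1.5]{An} needs no separate proof. Take squared absolute values in Theorem \ref{thm3}(2) with $r=1$, insert the rank one normalization assumed there, and apply Theorem \ref{thm1}.
\end{remark}

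We now describe what changes in the proofs. In \cite{An}, Theorem \ref{thm1} is obtained by computing the norms of projected delta functions, deriving a dimension formula, and comparing Weil matrix coefficients in two ranks. We need none of these computations. The relevant matrix coefficient is proportional to a function on $\mathbb F_q$ that does not depend on $n$, and Schur orthogonality on $G_n$ removes the constant.

The larger saving is in the $p$-adic case. The proof in \cite{An} uses Cheng's formula for paramodular vectors in induced representations \cite{Ch}, Jantzen's composition series \cite{Ja}, and the newform theory of $\mathrm{GSp}(4)$ \cite{RS}. It treats supercuspidal and nonsupercuspidal $\tau$ separately, and it needs a further argument to exclude the quaternionic lifts. All of this is replaced by Proposition \ref{prop:radon}, an elementary statement about Schwartz functions. The results we quote are listed in \S\ref{ss:theta}; they are general facts on the theta correspondence and facts in rank one. Finally, the double coset analysis of \cite[\S5]{An} is replaced by the point count that also serves in the finite case.

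Several ingredients are borrowed. From \cite{An} we keep the use of delta functions, the count of $q$ intertwining operators that gives irreducibility, the reading of the rank reduction factor as a volume, and the Mackey argument of Lemma \ref{lem:mackey}, which goes back to \cite[\S15]{GGP}. That harmonic analysis on finite spheres is governed by low rank was observed for association schemes by Bannai, Hao and Song \cite{BHS}. Equation \eqref{eq:J} is a finite analogue of the transfer of Sakellaridis, as treated by Gan and Wan \cite{GW}. The map $R$ of \S\ref{s:further} is the top quotient of Kudla's filtration \cite{Ku}, and Lemma \ref{lem:eichler} is a local form of Eichler's criterion (see \cite[\S3]{GHS}). Generating fixed vectors from lattice functions is in the spirit of Howe \cite{Ho} and Waldspurger \cite{Wa90}.

\section{Preliminaries}\label{s:prelim}

\subsection{The groups}

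Let $V_n$ have basis $v_0,e_1,f_1,\dots,e_n,f_n$, with
\[
Q\Bigl(zv_0+\sum_i(x_ie_i+y_if_i)\Bigr)=z^2+\sum_ix_iy_i,\qquad B(x,y)=Q(x+y)-Q(x)-Q(y),
\]
and let $G_n=SO(V_n)$. We number the hyperbolic pairs in the order opposite to that of \cite{An}, so that $V_1\subset V_2\subset\cdots$ and $G_1\subset G_2\subset\cdots$. Conjugation on the matrices $\left(\begin{smallmatrix}z&x_1\\y_1&-z\end{smallmatrix}\right)$ identifies $\PGL_2(F)$ with $G_1$. For isotropic $e$ and $t\perp e$, the Eichler transvection
\[
E(e,t)x=x+B(x,e)t-B(x,t)e-Q(t)B(x,e)e
\]
lies in $G_n$. Fix a nonsquare $\alpha$ and let $u\in F$. In the $p$-adic case we require $\alpha\in\oo^\times$ and $u\in\oo$. Put
\[
g_u=E(e_1,uv_0),\qquad \xi_u=g_u(e_1+\alpha f_1),\qquad\text{so that}\quad Q(\xi_u)=\alpha,\quad B(v_0,\xi_u)=2\alpha u.
\]
Let $H_n$ and $K_{n,\alpha,u}$ be the stabilizers in $G_n$ of $v_0$ and $\xi_u$, and let $K_{n,\alpha}=K_{n,\alpha,0}$. Write $X_t=\{x\in V_n: Q(x)=t\}$. By Witt's theorem, $X_1=G_n/H_n$ and $X_\alpha=G_n/K_{n,\alpha}$.

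Let $F$ be $p$-adic. Let $L_n$ be the $\oo$-span of the basis and $G_n(\oo)$ its stabilizer. For a level $m=2r+\kappa$ with $\kappa\in\{0,1\}$, put
\[
M_n=\pp^{r+\kappa}v_0\oplus\bigoplus_i(\oo e_i\oplus\pp^\kappa f_i),\qquad M_n^\vee=\pp^{-r}v_0+M_n.
\]
These lattices are dual for $\varpi^{-\kappa}B$. Define the discriminant kernel and the paramodular group by
\[
\Gamma_{n,m}=\{g\in O(V_n): gM_n=M_n,\ (g-1)M_n^\vee\subset M_n\},\qquad \cP_{n,m}=\Gamma_{n,m}\cap G_n.
\]
This is the group $\cP_{n,m}$ of \cite[\S2.1]{An}, a conjugate of the Gross--Tsai group. Indeed, for $m\ge1$, an element $g\in G_n$ stabilizing $M_n$ acts on $M_n^\vee/M_n\simeq\oo/\pp^m$ by a sign. Since $\det g=1$, this sign is the determinant of $g$ on the nondegenerate quotient of $M_n/\pp M_n$, and the usual definition asks that this determinant be $1$. In rank one, $\cP_{1,m}$ is the conjugate of $\Gamma_0(\pp^m)$ by $\mathrm{diag}(\varpi^r,1)$. At even level,
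\begin{equation}\label{eq:even}
\cP_{n,2r}=\{g\in G_n(\oo): gv_0\equiv v_0\bmod\pp^rL_n\}.
\end{equation}
The inclusion $\subset$ holds because $M_n\subset L_n\subset M_n^\vee$. Conversely, let $g\in G_n(\oo)$ and $gv_0=v_0+\varpi^ry$ with $y\in L_n$. Then $g$ preserves $M_n^\vee$, hence $M_n$. Also $Q(gv_0)=1$ forces $B(y,v_0)\in\pp^r$, so $y\in M_n$ and $g$ fixes the generator $\varpi^{-r}v_0$ of $M_n^\vee/M_n$.

The next lemma serves for both kinds of field. In the $p$-adic case let $A=\oo/\pp^r$ with $r\ge1$, and $C=K_{n,\alpha,u}\cap G_n(\oo)$. In the finite case let $A=F$, $r=1$ and $C=K_{n,\alpha,u}$. For $b\in A$, let $Y_n(b)$ be the set of vectors $x$ with coordinates in $A$ such that $Q(x)=1$ and $B(x,\xi_u)=b$.

\begin{lemma}\label{lem:sphere}
The group $C$ is transitive on $Y_n(b)$, and $|Y_n(b)|=q^{r(n-1)}D_n(r)$ for every $b$.
\end{lemma}

\begin{proof}
We may take $u=0$. The complement $\xi_0^\perp$ is the sum of $n-1$ hyperbolic planes and a plane with form $z^2-\alpha y^2$. Orthogonal projection identifies $Y_n(b)$ with the vectors of norm $1-b^2/4\alpha$ in this complement. This norm is a unit because $\alpha$ is a nonsquare. There are $q^{2n-1}+q^{n-1}$ such vectors over $\mathbb F_q$ \cite[Theorem 6.26]{LN}, and by Hensel's lemma each has $q^{(r-1)(2n-1)}$ lifts to $A$.

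Take two of these vectors $y,y'$, lifted in the $p$-adic case to integral vectors of equal norm. As $Q(y-y')+Q(y+y')=4Q(y)$, one of $y\mp y'$ has unit norm, and the reflection in it sends $y$ to $\pm y'$. The reflection in $y'$ corrects the sign. The reflection in a vector of unit norm orthogonal to $y'$ and $\xi_0$ corrects the determinant.
\end{proof}

\subsection{Theta lifts}\label{ss:theta}

Fix a nontrivial additive character $\psi$. The Weil representation of $\SL_2(F)$, or of $\Mp_2(F)$ in the $p$-adic case, acts on the space $\cS(V_n)$ of locally constant compactly supported functions \cite{Ge,MVW}. It commutes with the linear action of $O(V_n)$. The element $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ of the unipotent subgroup $N$ acts as multiplication by $\psi(bQ)$. We write $\psi_t$ for the character $b\mapsto\psi(bt)$ of $N$. If $F$ is finite and $t\neq0$, then $s_t=\left(\begin{smallmatrix}0&t\\-1/t&0\end{smallmatrix}\right)$ acts by
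\begin{equation}\label{eq:weyl}
(s_t\varphi)(x)=q^{-n}\gamma(t)\sum_{y\in V_n}\psi(tB(x,y))\varphi(y),\qquad \gamma(t)^{-1}=\sum_{z\in F}\psi(-tz^2).
\end{equation}

For irreducible $\sigma$, genuine in the $p$-adic case, $\Theta_n(\sigma)$ is the space of coinvariants of $\cS(V_n)\otimes\sigma^\vee$. It is a representation of $O(V_n)=G_n\times\{\pm1\}$ on which $-1$ acts by a scalar. The lift $\Theta_n^\leftarrow(\pi)$ of an irreducible representation of $G_n$ is defined in the same way. In the $p$-adic case we use the following known results.

\begin{enumerate}
\item[(A)] \emph{Howe duality} \cite{Wa90,MVW}. Big lifts have finite length. A nonzero one has a unique irreducible quotient, the small lift, and $\theta_n$, $\theta_n^\leftarrow$ are mutually inverse where nonzero. (One may use $G_n$ in place of $O(V_n)$, since at most one extension of $\pi$ occurs \cite{SZ}.) Irreducible representations of $G_n$ are self-dual.

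\item[(B)] \emph{Waldspurger's correspondence} \cite[Theorems 1.4 and 8.1, and \S9]{GS}. For every irreducible $\tau$ of $G_1$, the lift $\sigma=\theta_1^\leftarrow(\tau)$ is nonzero, and $-1$ acts on $\Theta_1(\sigma)$ by the root number $\epsilon(\frac12,\tau)$. If $\Theta_1(\sigma)$ has a nonzero Whittaker functional, then $\sigma$ is $\psi_1$-generic. If $\tau$ is tempered, then $\Theta_1^\leftarrow(\tau)=\sigma$ and $\Theta_1(\sigma)=\tau$.

\item[(C)] \emph{Going up the tower} \cite{Ku}, \cite[Proposition 3.2]{GT}. If $\tau$ is tempered, then $\pi_n$ is nonzero and is the Langlands quotient of $|\cdot|^{n-\frac32}\times\cdots\times|\cdot|^{\frac12}\rtimes\tau$. A Langlands quotient occurs only once in its standard module \cite[Chapter XI, \S2]{BW}.

\item[(D)] \emph{Newforms for $\PGL_2$} \cite{Ca}, \cite[\S3.2]{Sch}. Let $\tau$ be infinite dimensional of conductor exponent $c$, with newform $v$. The vectors $v^{(i)}=\tau(\mathrm{diag}(1,\varpi^i))v$, $0\le i\le m-c$, form a basis of $\tau^{\Gamma_0(\pp^m)}$. The element $\left(\begin{smallmatrix}0&1\\\varpi^c&0\end{smallmatrix}\right)$ acts on $v$ by $\epsilon(\frac12,\tau)$. Also $\dim\Hom_{K_{1,\alpha}}(\tau,\C)\le1$ \cite{Wa85}.
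\end{enumerate}

The $(N,\psi_t)$-coinvariants of $\cS(V_n)$ are $\cS(X_t)$. Frobenius reciprocity and self-duality therefore give the standard identities (cf.\ \cite[\S6]{GW})
\begin{equation}\label{eq:dist}
\Hom_N(\Theta_n^\leftarrow(\pi),\psi_1)\simeq\Hom_{H_n}(\pi,\C),\qquad
\Hom_N(\Theta_n^\leftarrow(\pi),\psi_\alpha)\simeq\Hom_{K_{n,\alpha}}(\pi,\C).
\end{equation}

\section{Proof of Theorem \ref{thm1}}

The idea is to compare two bases of $\mathcal H=\Hom_{G_n}(\C[X_\alpha],\C[X_1])$. One is given by explicit kernels and the other by the theta correspondence, and the change of basis does not depend on $n$.

\subsection{Two bases}

By Lemma \ref{lem:sphere}, the orbits of $G_n$ on $X_1\times X_\alpha$ are the $q$ fibres of $B$, and they all have the same size. Hence the operators $A_t$ with kernels $\psi(tB(x,y))$, $t\in F$, form a basis of $\mathcal H$, and $A_t$ kills the constants when $t\ne0$.

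Taking $N$-eigenspaces in $\C[V_n]=\bigoplus_\sigma\sigma\otimes\Theta_n(\sigma)$ gives the orthogonal decomposition
\[
\C[X_t]=\bigoplus_\sigma\sigma^{N,\psi_t}\otimes\Theta_n(\sigma).
\]
By the character table of $\SL_2(\mathbb F_q)$, the spaces $\sigma^{N,\psi_1}$ and $\sigma^{N,\psi_\alpha}$ are both nonzero exactly when $\sigma\in\cR$, and then they are lines. Fix unit vectors $\eta_1^\sigma$ and $\eta_\alpha^\sigma$ in them. Let $T_\sigma\in\mathcal H$ send $\eta^\sigma_\alpha\otimes w$ to $\eta^\sigma_1\otimes w$ and vanish on the other summands. By \eqref{eq:weyl}, $q^{-n}\gamma(t)A_t$ is $s_t$ followed by the orthogonal projection to $\C[X_1]$. Therefore
\begin{equation}\label{eq:J}
q^{-n}A_t=\sum_{\sigma\in\cR}J(t,\sigma)\,T_\sigma\quad(t\neq0),\qquad J(t,\sigma)=\gamma(t)^{-1}\langle\eta^\sigma_1,\sigma(s_t)\eta^\sigma_\alpha\rangle,
\end{equation}
where inner products are linear in the second variable. The $q-1$ operators on the left are linearly independent, so the square matrix $J$ is invertible. It does not involve $n$. Inverting it, we find that $T_\sigma$ kills the constants and has kernel
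\begin{equation}\label{eq:kernel}
q^{-n}k_\sigma(B(x,y)),
\end{equation}
where $k_\sigma:F\to\C$ is a nonzero function \emph{independent of $n$}.

\subsection{Conclusion}

It follows that $\Theta_n(\sigma)$ is nonzero and has no nonzero $G_n$-fixed vector. So $1\oplus\bigoplus_{\sigma\in\cR}\Theta_n(\sigma)$ is a sum of $q$ nonzero representations and is a summand of both $\C[X_1]$ and $\C[X_\alpha]$. Since $\dim\mathcal H=q$, these $q$ representations are irreducible and distinct, each occurs once in both spaces, and there is no other common constituent. By Frobenius reciprocity this proves the first assertions of the theorem.

The identity is clear for the trivial representation, so let $\pi_n=\Theta_n(\sigma)$. Write the $\sigma$-components of the delta functions at $v_0$ and $\xi_0$ as $\eta^\sigma_1\otimes w_1$ and $\eta^\sigma_\alpha\otimes w_\alpha$. Then $w_1$ is fixed by $H_n$ and $w_\alpha$ by $K_{n,\alpha}$. By \eqref{eq:kernel},
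\[
\langle w_1,gw_\alpha\rangle=\langle\delta_{v_0},T_\sigma\delta_{g\xi_0}\rangle=q^{-n}k_\sigma(B(v_0,g\xi_0))\qquad(g\in G_n).
\]
In particular $w_1,w_\alpha\neq0$. By Schur orthogonality, the mean of $|\langle w_1,gw_\alpha\rangle|^2$ over $G_n$ is $\|w_1\|^2\|w_\alpha\|^2/\dim\pi_n$. As $B(v_0,g\xi_0)$ is uniformly distributed on $F$, taking $g=g_u$ gives
\[
(\dim\pi_n)\,c(\pi_n;H_n,K_{n,\alpha,u})=\frac{|k_\sigma(2\alpha u)|^2}{q^{-1}\sum_{b\in F}|k_\sigma(b)|^2}.
\]
The right side does not depend on $n$. \qed

\begin{remark}
The squared Hilbert--Schmidt norm of $T_\sigma$ is $\dim\pi_n$, and $|X_1||X_\alpha|=q^{2n}(q^{2n}-1)$. So \eqref{eq:kernel} also gives $\dim\pi_n=\frac{q^{2n}-1}{q^2-1}\dim\pi_1$, as in \cite[Remark 1]{An}.
\end{remark}

\section{Further preliminaries for Theorem \ref{thm3}}\label{s:further}

From now on $F$ is $p$-adic. We compare paramodular vectors in consecutive ranks inside the Weil representation, before passing to any irreducible quotient. Fix a level $m=2r+\kappa$ and write $\Gamma_n$, $\cP_n$ for $\Gamma_{n,m}$, $\cP_{n,m}$.

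\subsection{Integration along an isotropic line}

Call $x$ primitive if $x\in M_n^\vee\setminus\pp M_n^\vee$. Every coset of $M_n$ in $M_n^\vee$ has the form $zv_0+M_n$ with $z\in\pp^{-r}$.

\begin{lemma}\label{lem:eichler}
A primitive $x\in zv_0+M_n$ is carried to $e_1+(Q(x)-z^2)f_1+zv_0$ by an element of $\Gamma_n$. For $n\geq2$ this element can be taken in $\cP_n$, so $\cP_n$ and $\Gamma_n$ have the same orbits on $V_n$.
\end{lemma}

\begin{proof}
Put $B'=\varpi^{-\kappa}B$ and $f_i'=\varpi^\kappa f_i$, and form transvections with respect to $\varpi^{-\kappa}Q$. Write $M_n=(\oo e_1\oplus\oo f_1')\perp M'$ and $x=ae_1+bf_1'+y$ with $y\in M'^\vee$. For $t\in M'$, both $E(e_1,t)$ and $E(f_1',t)$ lie in $\Gamma_n$.

If $a,b\in\pp$, then $y$ is primitive in $M'^\vee$. So $B'(y,t)=1$ for some $t\in M'$, and applying $E(e_1,t)$ makes $a$ a unit. After swapping $e_1$ and $f_1'$ if necessary, and scaling them by inverse units, we may thus assume $a=1$. We still have $y\in zv_0+M'$. Now $E(f_1',zv_0-y)$ keeps $a=1$ and replaces $y$ by $zv_0$. The remaining coordinate is determined by $Q(x)$.

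For $n\geq2$, the swap of $e_2$ and $f_2'$ fixes the resulting vector and has determinant $-1$. The last assertion follows because every nonzero vector is a multiple of a primitive one.
\end{proof}

For $n\geq2$, and with $\oo$ of volume one, define the surjection
\[
R:\cS(V_n)\to\cS(V_{n-1}),\qquad R\varphi(x)=\int_F\varphi(x+te_n)\,dt.
\]
It commutes with $O(V_{n-1})$. It also commutes with $\Mp_2(F)$. Indeed, the Weil representation is the tensor product of those of $V_{n-1}$ and $Fe_n\oplus Ff_n$. On the second factor, integration over $Fe_n$ is invariant under $N$ because $e_n$ is isotropic, and under the Weyl element by Fourier inversion.

\begin{proposition}\label{prop:radon}
For $n\geq2$, the map $R:\cS(V_n)^{\Gamma_n}\to\cS(V_{n-1})^{\Gamma_{n-1}}$ is bijective.
\end{proposition}

\begin{proof}
Let $\varphi\ne0$ be $\Gamma_n$-invariant. After a dilation, $\varphi$ is supported on $M_n^\vee$ and $\varphi(x)\neq0$ for some primitive $x$. By Lemma \ref{lem:eichler} we may take $x\in V_1$. If $t\notin\oo$, then $x+te_n\notin M_n^\vee$. If $t\in\oo$, then $x+te_n$ is primitive with the same norm and coset as $x$, so it lies in the orbit of $x$. Hence $R\varphi(x)=\varphi(x)\neq0$, and $R$ is injective.

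For $j\geq1$, $a\in F^\times$, $z\in\pp^{-r}$ and a locally constant $h:F\to\C$, consider the $\Gamma_j$-invariant function
\[
\varphi_j(x)=h(Q(x))\,\mathbf 1_{a(zv_0+M_j)}(x).
\]
Clearly $R\varphi_n=|a|\varphi_{n-1}$. So surjectivity follows if these functions span $\cS(V_j)^{\Gamma_j}$.

Their span $\mathcal G$ is stable under dilations and under multiplication by the functions $h\circ Q$. Let $\Sigma_z$ be the set of primitive vectors in $zv_0+M_j$. Its complement in this coset is a finite union of cosets of $\pp M_j$ in $\pp M_j^\vee$, so $\mathbf 1_{\Sigma_z}\in\mathcal G$. Now let $\varphi$ be $\Gamma_j$-invariant. Then $\varphi-\varphi(0)\mathbf 1_{M_j}$ has compact support in $V_j\setminus\{0\}$. It is thus a finite sum of dilates of invariant functions $\varphi'$, each supported on a single $\Sigma_z$. By Lemma \ref{lem:eichler},
\[
\varphi'=(h\circ Q)\,\mathbf 1_{\Sigma_z}\in\mathcal G,\qquad\text{where }h(t)=\varphi'(e_1+(t-z^2)f_1+zv_0).\qedhere
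\]
\end{proof}

Taking fixed vectors for a compact group commutes with taking $\Mp_2(F)$-coinvariants. So for every $\sigma$ and $n\geq2$, the map $R$ induces a surjection $\Theta_n(\sigma)\to\Theta_{n-1}(\sigma)$, and Lemma \ref{lem:eichler} and Proposition \ref{prop:radon} give
\begin{equation}\label{eq:big}
\Theta_n(\sigma)^{\cP_n}=\Theta_n(\sigma)^{\Gamma_n}\xrightarrow{\ \sim\ }\Theta_{n-1}(\sigma)^{\Gamma_{n-1}}\xrightarrow{\ \sim\ }\cdots\xrightarrow{\ \sim\ }\Theta_1(\sigma)^{\Gamma_1}.
\end{equation}

\subsection{Passing to the small lift}

For the rest of this section, $\tau$ is tempered and $\sigma=\theta_1^\leftarrow(\tau)$. Let $n\geq 2$ and let $\Omega_n$ be the stabilizer of $Fe_n$. For $\omega\in\Omega_n$, write $\omega e_n=ae_n$, and let $h\in G_{n-1}$ be the action of $\omega$ on $e_n^\perp/Fe_n=V_{n-1}$. The modulus of $\Omega_n$ is $|a|^{2n-1}$, so the sections in $I_n$ satisfy
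\[
\Phi(\omega g)=|a|^{2n-2}\pi_{n-1}(h)\Phi(g).
\]
Let $I_n^-$ be defined in the same way with $|a|$ in place of $|a|^{2n-2}$. Choose a nonzero invariant bilinear form $(\cdot,\cdot)$ on $\pi_{n-1}$. Then the pairing $\int_{G_n(\oo)}(\Phi(k),\Phi'(k))\,dk$ identifies $I_n^-$ with the contragredient of $I_n$. Since $I_n$ is a quotient of the standard module in (C), it has $\pi_n$ as its unique irreducible quotient, and $\pi_n$ occurs in it once. This provides the map $p_n$.

\begin{lemma}\label{lem:small}
The map $R$ descends to a surjection $\pi_n\to\pi_{n-1}$, which restricts to a bijection $\pi_n^{\cP_n}=\pi_n^{\Gamma_n}\to\pi_{n-1}^{\Gamma_{n-1}}$. For $w\in\pi_n$, the function $\Psi_w(g)=R(gw)$ lies in $I_n^-$ and annihilates $\ker p_n$.
\end{lemma}

\begin{proof}
A change of variable gives $R(\omega\varphi)=|a|\,h(R\varphi)$ for $\omega\in\Omega_n$. For $w\in\Theta_n(\sigma)$, let $\Psi_w(g)$ be the image of $R(gw)$ in $\pi_{n-1}$. Then $w\mapsto\Psi_w$ is a nonzero $G_n$-map $\Theta_n(\sigma)\to I_n^-$. Let $Z$ be its image.

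By duality, the annihilator $Z_0$ of $\ker p_n$ is the unique irreducible subrepresentation of $I_n^-$, it is isomorphic to $\pi_n$, and $\pi_n$ does not occur in $I_n^-/Z_0$. So $Z\supset Z_0$. An irreducible quotient of $Z/Z_0$ would be a quotient of $\Theta_n(\sigma)$, hence $\pi_n$, which is impossible. Thus $Z=Z_0$, and $w\mapsto\Psi_w$ factors through $\pi_n$. Evaluating at $g=1$ shows that $R$ descends.

We have $\Theta_1(\sigma)=\pi_1$ by (B). Assume inductively that $\Theta_{n-1}(\sigma)^{\Gamma_{n-1}}\to\pi_{n-1}^{\Gamma_{n-1}}$ is bijective. By \eqref{eq:big}, so is the composite $\Theta_n(\sigma)^{\Gamma_n}\to\pi_n^{\Gamma_n}\to\pi_{n-1}^{\Gamma_{n-1}}$. Its first arrow is surjective, so both arrows are bijective.
\end{proof}

In particular every $\pi_n$ is infinite dimensional.

\subsection{Proof of Theorem \ref{thm2}}

The case $n=1$ is (D). For $n\geq2$, Lemma \ref{lem:small} gives $\pi_n^{\cP_n}\simeq\tau^{\Gamma_1}$. Put $\epsilon=\epsilon(\frac12,\tau)$ and $W=\left(\begin{smallmatrix}0&1\\\varpi^m&0\end{smallmatrix}\right)$. The conjugate $W'$ of $W$ by $\mathrm{diag}(\varpi^r,1)$ swaps $e_1$ with $\varpi^\kappa f_1$ and negates $v_0$. So $\Gamma_1$ is generated by $\cP_1$ and the isometry $-W'$. By (B), $\tau^{\Gamma_1}$ is therefore isomorphic to the $\epsilon$-eigenspace of $W$ on $\tau^{\Gamma_0(\pp^m)}$. By (D) this is zero for $m<c$. For $m\geq c$ we have $Wv^{(i)}=\epsilon v^{(m-c-i)}$, so its dimension is $\lfloor(m-c)/2\rfloor+1$. \qed

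\subsection{The newform}

Take $m=c=2r>0$. An element of $\Omega_j\cap\cP_j$ has $a\in\oo^\times$. It acts on $(M_j\cap e_j^\perp)/\oo e_j=M_{j-1}$ trivially on the discriminant group, so it has $h\in\cP_{j-1}$. Hence the sections $\Phi_j$ of the introduction are well defined.

\begin{lemma}\label{lem:new}
For all $j$, the vector $\bv_j$ is nonzero.
\end{lemma}

\begin{proof}
By induction and Theorem \ref{thm2} with its proof, $\bv_{j-1}$ spans the line $\pi_{j-1}^{\cP_{j-1}}=\pi_{j-1}^{\Gamma_{j-1}}$. In particular $(\bv_{j-1},\bv_{j-1})\neq0$. By Lemma \ref{lem:small} there is $w\in\pi_j^{\cP_j}$ with $Rw=\bv_{j-1}$. On $G_j(\oo)$, the function $(\Phi_j(k),\Psi_w(k))$ equals $(\bv_{j-1},\bv_{j-1})$ on $(\Omega_j\cap G_j(\oo))\cP_j$ and vanishes elsewhere. So $\Phi_j$ pairs nontrivially with $\Psi_w$, and $\Phi_j\notin\ker p_j$.
\end{proof}

\subsection{The invariant form}

Here $\tau$ is again any tempered representation.

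\begin{lemma}\label{lem:mackey}
For $j\geq2$, the relation \eqref{eq:rec} defines a bijection $\Lambda_{j,\alpha}\mapsto\Lambda_{j-1,\alpha}$ from $\Hom_{K_{j,\alpha}}(\pi_j,\C)$ to $\Hom_{K_{j-1,\alpha}}(\pi_{j-1},\C)$.
\end{lemma}

\begin{proof}
The group $K=K_{j,\alpha}$ has two orbits on isotropic lines. The open orbit consists of the lines not orthogonal to $\xi_0$, and its stabilizer is a copy of $G_{j-1}$ acting on the fibre by $\pi_{j-1}$. The sections supported on it carry no nonzero $K$-invariant form, since $\pi_{j-1}$ has no nonzero $G_{j-1}$-invariant form.

The closed orbit has stabilizer $K\cap\Omega_j$. This is a parabolic subgroup of $K$ with Levi factor $\GL_1\times K_{j-1,\alpha}$ and modulus $|a|^{2j-2}$, which is exactly the factor in the transformation law of $I_j$. By Frobenius reciprocity and the Iwasawa decomposition of $K$, each $K$-invariant form on $I_j$ is therefore given by the right side of \eqref{eq:rec} for a unique invariant form $\Lambda_{j-1,\alpha}$. So the map in the lemma is defined and injective.

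If $\tau$ is not $K_{1,\alpha}$-distinguished, all the spaces vanish. Suppose that it is. By \eqref{eq:dist} and (B), $\sigma$ is $\psi_\alpha$-generic. Then so is $\Theta_j^\leftarrow(\pi_j)$, which maps onto $\sigma$, and all the spaces are nonzero by \eqref{eq:dist}. The one in rank one is a line by (D), so all the injections are bijective.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Part (1) is read off from \eqref{eq:big} and Lemma \ref{lem:mackey}. For part (2), the period integral in rank $j$ is an average over a finite sphere of a function that takes only the values $0$ and the period in rank $j-1$.

\subsection{Part (1)}

For $n=1$ take $\tau=\pi$, so let $n\geq2$. By \eqref{eq:dist} and (A), $\pi=\theta_n(\sigma)$ for a unique $\sigma$. Since $\pi^{\cP_{n,m}}\neq0$, equation \eqref{eq:big} gives
\begin{equation}\label{eq:nonzero}
\Theta_1(\sigma)^{\Gamma_{1,m}}\neq0.
\end{equation}
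So $\tau=\theta_1(\sigma)$ is nonzero, and by (A) it is the unique representation with $\pi\simeq\theta_n(\theta_1^\leftarrow(\tau))$.

If $\tau$ is tempered, it is distinguished by Lemma \ref{lem:mackey}. An irreducible principal series is distinguished because $K_{1,\alpha}$ is compact and simply transitive on $\mathbb P^1(F)$. An unramified character $\chi\circ\det$ with $\chi^2=1$ is trivial on $K_{1,\alpha}$, since norms from $F(\sqrt\alpha)$ have even valuation.

It remains to exclude $\tau=\chi\circ\det$ with $\chi$ ramified. This character is nontrivial on $H_1$, so $\sigma$ is not $\psi_1$-generic by \eqref{eq:dist}. By (B), $\Theta_1(\sigma)$ has no Whittaker functional, so all unipotent elements act trivially on it. Then $G_1$ acts through the finite group $F^\times/F^{\times2}$, and $\Theta_1(\sigma)$ is semisimple, hence equal to $\tau$. This contradicts \eqref{eq:nonzero}, as $\chi\circ\det$ is nontrivial on $\cP_{1,m}$.

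Conversely, let $\tau$ be tempered and distinguished. Then $\pi_n$ is infinite dimensional by Lemma \ref{lem:small}, is distinguished by Lemma \ref{lem:mackey}, and has paramodular vectors by Theorem \ref{thm2}.

\subsection{Part (2)}

The assertions on the minimal level and on $\bv_n$ are Theorem \ref{thm2} and Lemma \ref{lem:new}. Fix $u\in\oo$, and abbreviate
\[
\Lambda_j=\Lambda_{j,\alpha,u},\qquad C_j=K_{j,\alpha,u}\cap G_j(\oo),\qquad Y_j=Y_j(2\alpha u),\qquad \cP_j=\cP_{j,2r}.
\]
Let $j\geq2$. Since $g_u\in G_{j-1}(\oo)$, conjugating \eqref{eq:rec} by $g_u$ gives
\[
\Lambda_j(\bv_j)=\int_{C_j}\Lambda_{j-1}(\Phi_j(k))\,dk.
\]
By \eqref{eq:even}, the integrand depends only on $x=kv_0\bmod\pp^r$. By Lemma \ref{lem:sphere}, $x$ is uniformly distributed on $Y_j$.

If $k\in\Omega_j\cP_j$, then $x$ is the reduction of $\omega v_0$ for an integral $\omega\in\Omega_j$, and so $B(x,e_j)=0$. Thus the integrand vanishes unless $B(x,e_j)=0$. The points of $Y_j$ with this property are the $q^r|Y_{j-1}|$ vectors $y+te_j$ with $y\in Y_{j-1}$ and $t\in\oo/\pp^r$. Given such a point, choose $h\in C_{j-1}$ with $hv_0\equiv y$, using Lemma \ref{lem:sphere}. Lift $t$ to $\oo$ and put $\nu=E(e_j,-tv_0/2)$, which lies in the unipotent radical of $\Omega_j$. Then $h\nu v_0\equiv y+te_j$, so $k\in h\nu\cP_j$. The integrand is therefore
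\[
\Lambda_{j-1}(\pi_{j-1}(h)\bv_{j-1})=\Lambda_{j-1}(\bv_{j-1}).
\]
With the count in Lemma \ref{lem:sphere} we obtain
\[
\Lambda_j(\bv_j)=\frac{q^r|Y_{j-1}|}{|Y_j|}\,\Lambda_{j-1}(\bv_{j-1})=\frac{D_{j-1}(r)}{D_j(r)}\,\Lambda_{j-1}(\bv_{j-1}).
\]
Hence $D_j(r)\Lambda_j(\bv_j)$ does not depend on $j$. \qed

\end{document}
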